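\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Conf}{\operatorname{Confdim}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\RWS}{\mathbb{R}_{>0}^{(W,S)}}

\begin{document}

\title[Dirichlet functions and Hecke-von Neumann algebras]{Dirichlet functions and Hecke-von Neumann algebras: the Haagerup property in the presence of property (T)}
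\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hecke-von Neumann algebras deform the group von Neumann algebra of a Coxeter group $W$. We prove that they have the Haagerup property for every multi-parameter if $W$ is word hyperbolic and its boundary has conformal dimension less than $2$. This applies to all hyperbolic triangle groups and, in each rank, to all Coxeter groups with sufficiently large exponents. It includes the parameters for which the groups acting on the associated buildings have property (T). The approximating maps come from commutators with functions of finite Dirichlet energy on $W$. We further obtain the Haagerup property for the whole von Neumann algebra of the corresponding complete Kac--Moody groups. This yields simple Kazhdan groups whose von Neumann algebras are non-injective and have the Haagerup property.
\end{abstract}

\section*{Introduction}

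The Haagerup property originates in the work \cite{Haa} on free groups. It asks that the identity map of a tracial von Neumann algebra be approximated by completely positive maps which are compact on $L^2$. A discrete group has the Haagerup property if and only if its von Neumann algebra does \cite{Cho}, and every Coxeter group $W$ has it \cite{BJS}. It is natural to ask whether the property survives when $\cL(W)$ is deformed to the Hecke-von Neumann algebras $\cN_q(W)$ of \cite[Chapter 19]{Dav}.

Several cases are known. Caspers, Klisse and Larsen \cite[Theorem 6.2]{CKL} showed that for irreducible $W$ the algebra $\cN_q(W)$ is injective exactly in spherical and affine type. The Haagerup property was proved for right-angled $W$ in \cite{Cas} and for virtually free $W$ in \cite{CKSVW}. These two results concern groups that are assembled from finite ones by amalgamated free products.

If all exponents $m_{s,t}$ are finite there is no such decomposition, and an obstruction appears. When $q$ is the thickness parameter of a building with a strongly transitive group $G$, the algebra $\cN_q(W)$ is a corner of $\cL(G)$. The usual source of completely positive maps on it is the set of positive definite functions on $G$. But Dymara and Januszkiewicz \cite{DJ} proved that $G$ has property (T) once the thickness is large, and then these functions cannot provide a compact approximation. Recently Caprace, Lou\'e and Thom \cite{CLT} showed that for buildings of compact hyperbolic type with non-degenerate geometric form, $G$ has either the Haagerup property or property (T). One might therefore expect $\cN_q(W)$ to become rigid as $q$ grows. We show that for a large class of Coxeter groups this never happens. Below $\widehat{x}(w)$ denotes the coefficient of $T_w$ in $x$, and $\HS$ stands for the Hilbert--Schmidt operators.

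\begin{theorem}\label{Thm=Main}
Let $(W,S)$ be a Coxeter system of finite rank such that $W$ is non-elementary word hyperbolic and $\Conf(\partial W)<2$. Then $\cN_q(W)$ has the Haagerup property for every $q\in\RWS$.

More precisely, there are $m\in\mathbb{N}$ and $c,C>0$, depending only on $(W,S)$, such that for every $q$ there is a closable real derivation $\nabla:\mathbb{C}_q[W]\to\HS(\ell^2(W))^{\oplus m}$ with
\begin{equation}\label{Eqn=Main}
\Vert\nabla x\Vert^2\;\geq\; c\sum_{w\in W}(|w|-C)\,|\widehat{x}(w)|^2,\qquad x\in\mathbb{C}_q[W].
\end{equation}
\end{theorem}

Known bounds on the conformal dimension, in particular those of Bourdon and Kleiner \cite{BK}, make this explicit.

\begin{corollary}\label{Cor=Examples}
Let $|S|<\infty$. In each of the following cases $\cN_q(W)$ has the Haagerup property for all $q\in\RWS$:
\begin{enumerate}[label=(\roman*)]
\item $W$ acts properly and convex cocompactly on the hyperbolic plane, or on hyperbolic $3$-space with non-compact quotient;
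\item $|S|\leq3$;
\item for some $M\geq4$ we have $m_{s,t}\geq M$ for all $s\neq t$, and for each $s$ there are at most $2M-5$ elements $t\neq s$ with $m_{s,t}<\infty$. This holds in particular if $m_{s,t}\geq\max\{4,|S|/2+2\}$ for all $s\neq t$.
\end{enumerate}
\end{corollary}

To our knowledge, this is the first time the Haagerup property is obtained for non-injective Hecke-von Neumann algebras in the range where $G$ is a Kazhdan group.

The proof starts from the formula $T_s=\lambda_s+p_s(q)P_s$, with $P_s$ diagonal, which is used in \cite{CKL} to prove exactness. We observe that commutators with multiplication operators do not see the term $p_s(q)P_s$. So every bounded function of finite Dirichlet energy on $W$ gives a Hilbert--Schmidt valued derivation of $\mathbb{C}_q[W]$, for all $q$ at once. The relevant geometry is that of a single apartment and not that of the thick building, which is why property (T) does not interfere. The resulting semigroup is in general not diagonal in the basis $(T_w)$. We prove its compactness by isolating the matrix coefficients that do not depend on $q$.

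Two of the ingredients are classical. Closable derivations generate completely positive semigroups \cite{Sau,CiS}, a fact used in \cite{Pet,OP} for cocycles into the regular representation. Functions of finite $p$-energy separate the boundary of a hyperbolic group when $p$ exceeds the conformal dimension \cite{BP}, and for $q=1$ Theorem \ref{Thm=Main} is essentially the case $p=2$ of Bourdon's work \cite{Bou} on proper actions. Schatten class commutators with boundary functions are familiar from \cite{Con,EN}.

In the final part of the paper we pass from the corner $\cN_q(W)$ to all of $\cL(G)$.

\begin{theorem}\label{Thm=KM}
Let $G$ be a Mathieu--Rousseau complete Kac--Moody group over a finite field whose Weyl group is as in Theorem \ref{Thm=Main}. Then $\cL(G)$ has the Haagerup property. Consequently there are simple, totally disconnected, locally compact groups with property (T) whose von Neumann algebras are non-injective and have the Haagerup property.
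\end{theorem}

Kazhdan groups such as $\mathrm{SL}_3(\mathbb{Q}_p)$ have a von Neumann algebra of type I, which has the Haagerup property because it is injective. Theorem \ref{Thm=KM} shows that property (T) can also disappear from $\cL(G)$ without injectivity. We do not decide whether $\cN_q(W)$ has the Haagerup property for \emph{all} Coxeter groups; see Question \ref{Question}.

\subsection*{\normalfont\emph{Structure}}
Section \ref{Sect=Prelim} fixes notation and states the results that we use. Section \ref{Sect=Commutator} contains the commutator inequality, which is valid for every Coxeter system of finite rank. In Section \ref{Sect=Haagerup} we construct the Dirichlet functions and prove Theorem \ref{Thm=Main} and Corollary \ref{Cor=Examples}. Section \ref{Sect=Groups} treats groups with a BN-pair and proves Theorem \ref{Thm=KM}.

\section{Preliminaries and notation}\label{Sect=Prelim}

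\subsection{General notation}
Inner products are linear in the first variable. A \textbf{tracial von Neumann algebra} $(M,\tau)$ carries a faithful normal tracial state, and $\Vert x\Vert_2=\tau(x^\ast x)^{1/2}$. It has the \textbf{Haagerup property} if there is a net of normal, unital, completely positive, $\tau$-preserving maps on $M$ which extend to compact operators on $L^2(M,\tau)$ and converge pointwise to the identity in $\Vert\cdot\Vert_2$.

The notion is extended to arbitrary von Neumann algebras in \cite{CaS,OT}. It holds for injective algebras and passes to corners. If projections $p_i$ increase to $1$ and every $p_iMp_i$ has the Haagerup property, then so does $M$ \cite[Section 3]{OT}.

\subsection{Multi-parameter Hecke algebras}
We follow the conventions of \cite{CKL}. Let $(W,S)$ be a Coxeter system with $|S|<\infty$, exponents $m_{s,t}$ and word length $|\cdot|$. The set $\RWS$ consists of the tuples $q=(q_s)_{s\in S}$ of positive numbers that agree on conjugate generators. Put $p_s(q)=q_s^{-1/2}(q_s-1)$ and define operators on $\ell^2(W)$ by
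\begin{equation}\label{Eqn=Ts}
T_s\delta_w=\begin{cases}\delta_{sw}&\text{if }|sw|>|w|,\\ \delta_{sw}+p_s(q)\delta_w&\text{if }|sw|<|w|.\end{cases}
\end{equation}
For a reduced expression $w=s_1\cdots s_n$ the product $T_w=T_{s_1}\cdots T_{s_n}$ depends only on $w$. We have $T_w^\ast=T_{w^{-1}}$ and $T_w\delta_e=\delta_w$.

The $T_w$ span the \textbf{Hecke algebra} $\mathbb{C}_q[W]$, whose weak closure is $\cN_q(W)$. The state $\tau(x)=\langle x\delta_e,\delta_e\rangle$ is a faithful trace on $\cN_q(W)$, and $(T_w)_{w\in W}$ is an orthonormal basis of $L^2(\cN_q(W),\tau)$; see \cite[Chapter 19]{Dav}. We write $\widehat{x}(w)=\tau(T_w^\ast x)$.

We call $(z,u)\in W\times W$ a \textbf{reduced pair} if $|zu^{-1}|=|z|+|u|$. In that case $T_zT_u^\ast=T_{zu^{-1}}$.

\subsection{Derivations}
Let $(M,\tau)$ be tracial and let $\cA\subseteq M$ be a $\sigma$-weakly dense unital $\ast$-subalgebra. Let $\cK$ be a normal Hilbert $M$-$M$-bimodule with an antiunitary involution $J$ satisfying $J(x\xi y)=y^\ast J(\xi)x^\ast$. A derivation $\nabla:\cA\to\cK$ is \textbf{real} if $\nabla(x^\ast)=J\nabla(x)$. It is \textbf{closable} if it is closable as an operator from $L^2(M,\tau)$ to $\cK$.

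\begin{theorem}[\cite{Sau,CiS}; see also {\cite[Section 2]{Pet}}]\label{Thm=Sauvageot}
If $\nabla$ is real and closable, then the operators $\exp(-t\nabla^\ast\overline{\nabla})$, $t>0$, restrict to normal, unital, completely positive, $\tau$-preserving maps on $M$.
\end{theorem}

\subsection{Hyperbolic groups and conformal dimension}\label{Sect=Hyp}
We use the Cayley graph of $W$ with edges $\{w,sw\}$. Its metric is $d(z,u)=|zu^{-1}|$. The Gromov product $(z|u)=\frac12(|z|+|u|-d(z,u))$ vanishes exactly on the reduced pairs.

Assume that $W$ is non-elementary word hyperbolic, with boundary $\partial W$. The following facts are standard; see \cite[Chapter III.H]{BH} and \cite{Coo}. There is $\kappa\geq0$ such that the extended Gromov product satisfies
\begin{equation}\label{Eqn=Hyp}
(a|c)\geq\min\{(a|b),(b|c)\}-\kappa,\qquad a,b,c\in W\cup\partial W.
\end{equation}
Every vertex is uniformly close to a geodesic ray starting at $e$. So, after enlarging $\kappa$, we can choose points $\xi_w\in\partial W$ with
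\begin{equation}\label{Eqn=Ray}
(w|\xi_w)\geq|w|-\kappa,\qquad w\in W.
\end{equation}
We fix a \textbf{visual metric} $\rho$ on $\partial W$, so that $\rho(\xi,\eta)$ and $e^{-\varepsilon(\xi|\eta)}$ agree up to a bounded factor for some $\varepsilon>0$. The space $(\partial W,\rho)$ is compact and uniformly perfect.

The \textbf{conformal dimension} $\Conf(\partial W)$ is the infimum of all $Q$ for which $\partial W$ has an Ahlfors $Q$-regular metric $\sigma$ that is quasisymmetrically equivalent to $\rho$. We need three properties of such a metric.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} There are a finite measure $\nu$ and $a>0$ such that every closed $\sigma$-ball of radius $0<r\leq\operatorname{diam}_\sigma(\partial W)$ has measure at least $ar^Q$.
\item\label{Q2} There is $H$ such that $\sigma(\xi,\eta)\leq\sigma(\xi,\zeta)$ implies $\rho(\xi,\eta)\leq H\rho(\xi,\zeta)$.
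\item\label{Q3} The identity map $(\partial W,\rho)\to(\partial W,\sigma)$ is a H\"older continuous homeomorphism.
\end{enumerate}
The first two follow from the definitions. The third holds because quasisymmetric maps on bounded uniformly perfect spaces are H\"older continuous \cite[Corollary 11.5]{Hei}.

\section{A commutator inequality for Hecke algebras}\label{Sect=Commutator}

We begin with an abstract criterion, which will be applied both here and in Section \ref{Sect=Groups}.

\begin{proposition}\label{Prop=Criterion}
Let $(M,\tau)$ be a tracial von Neumann algebra with a normal unital representation on $\cH$, and let $\cA\subseteq M$ be a $\sigma$-weakly dense unital $\ast$-subalgebra. Let $F_1,\ldots,F_m$ be bounded self-adjoint operators on $\cH$ that are diagonal in a common orthonormal basis $(\eta_a)_a$. Assume:
\begin{enumerate}[label=(\alph*)]
\item\label{Ca} $[F_j,x]$ is Hilbert--Schmidt for all $j$ and all $x\in\cA$;
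\item\label{Cb} for all $a,b$ the functional $x\mapsto\langle x\eta_a,\eta_b\rangle$ on $\cA$ is $\Vert\cdot\Vert_2$-bounded;
\item\label{Cc} there are an orthogonal decomposition $L^2(M,\tau)=\bigoplus_{w\in W}V_w$ into finite-dimensional subspaces and a function $\psi:W\to[0,\infty)$ tending to infinity such that, with $x_w$ the component of $x$ in $V_w$,
\[
\sum_{j=1}^m\Vert[F_j,x]\Vert_{\HS}^2\geq\sum_{w\in W}\psi(w)\Vert x_w\Vert_2^2,\qquad x\in\cA.
\]
\end{enumerate}
Then $\nabla x=(i[F_j,x])_{j=1}^m$ is a closable real derivation into $\HS(\cH)^{\oplus m}$, the operator $\nabla^\ast\overline\nabla$ has compact resolvent, and $M$ has the Haagerup property.
\end{proposition}

\begin{proof}
Composition of operators makes $\HS(\cH)^{\oplus m}$ a normal $M$-$M$-bimodule, and we let $J$ take adjoints in each coordinate. By \ref{Ca} the map $\nabla$ is a derivation into this bimodule. It is real because $(i[F_j,x])^\ast=i[F_j,x^\ast]$.

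Write $F_j\eta_a=F_j(a)\eta_a$. Then
\[
\langle[F_j,x]\eta_a,\eta_b\rangle=(F_j(b)-F_j(a))\langle x\eta_a,\eta_b\rangle.
\]
Suppose that $\Vert x_n\Vert_2\to0$ and $\nabla x_n\to A$. By \ref{Cb} all matrix coefficients of $A$ vanish. So $\nabla$ is closable.

By Fatou's lemma, \ref{Cc} extends to the inequality $\Vert\overline\nabla\xi\Vert^2\geq\sum_w\psi(w)\Vert\xi_w\Vert_2^2$ on the domain of $\overline\nabla$. Let $\mathcal{B}$ be the set of $\xi$ in this domain with $\Vert\xi\Vert_2^2+\Vert\overline\nabla\xi\Vert^2\leq1$. For every $R>0$, each $\xi\in\mathcal{B}$ lies within distance $R^{-1/2}$ of the finite-dimensional space $\bigoplus_{\psi(w)\leq R}V_w$. Hence $\mathcal{B}$ is relatively compact.

The operator $(1+\nabla^\ast\overline\nabla)^{-1/2}$ maps the unit ball into $\mathcal{B}$ and is therefore compact. Consequently $\exp(-t\nabla^\ast\overline\nabla)$ is compact for $t>0$. These operators tend strongly to the identity as $t\downarrow0$, and Theorem \ref{Thm=Sauvageot} finishes the proof.
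\end{proof}

\begin{definition}
For $f=(f_1,\ldots,f_m):W\to\mathbb{R}^m$ put
\[
\cE(f)=\sum_{s\in S}\sum_{u\in W}\Vert f(su)-f(u)\Vert^2,\qquad
\psi_f(w)=\sum_{\substack{(z,u)\text{ reduced}\\ zu^{-1}=w}}\Vert f(z)-f(u)\Vert^2 .
\]
We call $f$ a \textbf{Dirichlet function} if it is bounded and $\cE(f)<\infty$.
\end{definition}

Neither quantity involves $q$. This is what makes the next theorem uniform in the parameter.

\begin{theorem}[Commutator inequality]\label{Thm=Commutator}
Let $(W,S)$ be a Coxeter system of finite rank and $q\in\RWS$. Let $f:W\to\mathbb{R}^m$ be a Dirichlet function and let $F_j$ be multiplication by $f_j$ on $\ell^2(W)$. Then for all $x\in\mathbb{C}_q[W]$,
\begin{equation}\label{Eqn=Commutator}
\sum_{w\in W}\psi_f(w)|\widehat{x}(w)|^2\;\leq\;\sum_{j=1}^m\Vert[F_j,x]\Vert_{\HS}^2\;<\;\infty.
\end{equation}
If $\psi_f$ tends to infinity, then $x\mapsto(i[F_j,x])_j$ is a closable real derivation and $\cN_q(W)$ has the Haagerup property.
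\end{theorem}

\begin{proof}
The diagonal term in \eqref{Eqn=Ts} commutes with $F_j$. Hence
\[
[F_j,T_s]\delta_u=(f_j(su)-f_j(u))\delta_{su},\qquad\text{so that}\qquad \sum_{j,s}\Vert[F_j,T_s]\Vert_{\HS}^2=\cE(f).
\]
The $T_s$ generate $\mathbb{C}_q[W]$. By the Leibniz rule, $[F_j,x]$ is therefore Hilbert--Schmidt for every $x\in\mathbb{C}_q[W]$.

Since $\tau$ is a trace, we have for all $z,u\in W$,
\begin{equation}\label{Eqn=Coefficient}
\langle x\delta_u,\delta_z\rangle=\tau(T_z^\ast xT_u)=\tau\big((T_zT_u^\ast)^\ast x\big).
\end{equation}
If $(z,u)$ is a reduced pair, the right hand side equals $\widehat{x}(zu^{-1})$. Discarding all other pairs gives
\[
\begin{split}
\sum_j\Vert[F_j,x]\Vert_{\HS}^2&=\sum_{z,u\in W}\Vert f(z)-f(u)\Vert^2\,|\langle x\delta_u,\delta_z\rangle|^2\\
&\geq\sum_{(z,u)\text{ reduced}}\Vert f(z)-f(u)\Vert^2\,|\widehat{x}(zu^{-1})|^2
=\sum_{w\in W}\psi_f(w)|\widehat{x}(w)|^2 .
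\end{split}
\]
This proves \eqref{Eqn=Commutator}.

Finally, \eqref{Eqn=Coefficient} shows that $|\langle x\delta_u,\delta_z\rangle|\leq\Vert T_zT_u^\ast\Vert_2\Vert x\Vert_2$. So if $\psi_f\to\infty$, Proposition \ref{Prop=Criterion} applies with $\cH=\ell^2(W)$ and $V_w=\mathbb{C}T_w$.
\end{proof}

\begin{remark}
The same computation gives, for $y\in\mathbb{C}_q[W]$,
\[
\langle\nabla T_s,\nabla y\rangle=\sum_{u\in W}\Vert f(su)-f(u)\Vert^2\;\tau(y^\ast T_{su}T_u^\ast).
\]
For $q=1$ we have $T_{su}T_u^\ast=T_s$ for all $u$, and the semigroup consists of Fourier multipliers. For $q\neq1$ further terms occur, such as $T_{st}T_t=T_s+p_t(q)T_{st}$ for $t\neq s$. If all $q_s>1$, the structure constants are non-negative, so $\langle\nabla T_s,\nabla T_{st}\rangle>0$ as soon as $f(st)\neq f(t)$. The semigroup is then not diagonal in the basis $(T_w)$.
\end{remark}

\section{The Haagerup property for Hecke-von Neumann algebras}\label{Sect=Haagerup}

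\subsection{Dirichlet functions from the boundary}
We need a Dirichlet function which separates $z$ from $u$ whenever $e$ lies well inside a geodesic between them. The construction is that of \cite{BP,Bou}. We include the proof in the form that we use.

\begin{proposition}\label{Prop=Dirichlet}
Let $W$ be non-elementary word hyperbolic with $\Conf(\partial W)<2$. Then there are a Dirichlet function $f:W\to\mathbb{R}^m$ and constants $b>0$, $R\in\mathbb{N}$ such that
\[
\psi_f(w)\geq b^2(|w|-2R),\qquad w\in W.
\]
\end{proposition}

\begin{proof}
Choose $Q<2$ and a metric $\sigma$ as in Section \ref{Sect=Hyp}. For $w\in W$ and $s\in S$ put $r(w,s)=\sigma(\xi_w,\xi_{sw})$. The constants $C_1,C_2,\ldots$ below do not depend on $w$, $s$ or $n$.

\medskip\noindent\textbf{Claim 1.} We have $\sum_{w,s}r(w,s)^2<\infty$.

\smallskip\noindent\emph{Proof of Claim 1.} We have $(w|sw)\geq|w|-1$. So \eqref{Eqn=Hyp} and \eqref{Eqn=Ray} give $(\xi_w|\xi_{sw})\geq|w|-1-3\kappa$, and therefore
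\begin{equation}\label{Eqn=Visual}
\rho(\xi_w,\xi_{sw})\leq C_1e^{-\varepsilon|w|}.
\end{equation}
By \ref{Q3} there is $\theta>0$ with $r(w,s)\leq C_2e^{-\theta|w|}$.

Let $D(w,s)$ be the closed $\sigma$-ball with centre $\xi_w$ and radius $r(w,s)$. If $\eta\in D(w,s)$, then \ref{Q2} and \eqref{Eqn=Visual} give $\rho(\xi_w,\eta)\leq HC_1e^{-\varepsilon|w|}$. By \eqref{Eqn=Hyp} and \eqref{Eqn=Ray} it follows that $(w|\eta)\geq|w|-C_3$.

Suppose that $|w|=|w'|=n$ and that $\eta$ lies in both $D(w,s)$ and $D(w',s')$. Then $(w|w')\geq n-C_3-\kappa$, which means $d(w,w')\leq2C_3+2\kappa$. Hence each point of $\partial W$ lies in at most $C_4$ of the balls $D(w,s)$ with $|w|=n$. By \ref{Q1},
\[
\sum_{|w|=n}\sum_{s\in S}r(w,s)^Q\leq a^{-1}C_4\,\nu(\partial W)=:C_5 .
\]
Since $Q<2$, we conclude that
\[
\sum_{w,s}r(w,s)^2\leq\sum_{n\geq0}C_5\,(C_2e^{-\theta n})^{2-Q}<\infty.
\]

\medskip\noindent\textbf{Claim 2.} Fix an integer $R>3\kappa$. There is $b>0$ such that $\sigma(\xi_z,\xi_u)\geq2b$ for every reduced pair $(z,u)$ with $|z|,|u|\geq R$.

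\smallskip\noindent\emph{Proof of Claim 2.} By \eqref{Eqn=Hyp},
\[
0=(z|u)\geq\min\{(z|\xi_z),(\xi_z|\xi_u),(\xi_u|u)\}-2\kappa.
\]
The first and the third term in the minimum exceed $2\kappa$ by \eqref{Eqn=Ray}. So $(\xi_z|\xi_u)\leq2\kappa$, and $\rho(\xi_z,\xi_u)$ is bounded below by a positive constant. The metrics $\rho$ and $\sigma$ induce the same compact topology, so the same holds for $\sigma(\xi_z,\xi_u)$.

\medskip\noindent\emph{Proof of the proposition.} Choose $\zeta_1,\ldots,\zeta_m\in\partial W$ such that every point is within $\sigma$-distance $b/2$ of some $\zeta_j$. Put $f_j(w)=\sigma(\zeta_j,\xi_w)$. These functions are bounded and satisfy $|f_j(sw)-f_j(w)|\leq r(w,s)$. So $f$ is a Dirichlet function by Claim 1.

Let $(z,u)$ be as in Claim 2 and pick $j$ with $\sigma(\zeta_j,\xi_z)\leq b/2$. Then $f_j(u)\geq3b/2$, and so $\Vert f(z)-f(u)\Vert\geq b$.

Now let $w=s_1\cdots s_n$ be a reduced expression. For $R\leq k\leq n-R$ the pairs $(s_1\cdots s_k,\;s_n\cdots s_{k+1})$ are distinct reduced pairs as in Claim 2, and each of them contributes to $\psi_f(w)$. Hence $\psi_f(w)\geq b^2(n-2R)$.
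\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Main}]
Apply Theorem \ref{Thm=Commutator} to the function of Proposition \ref{Prop=Dirichlet}. This gives the Haagerup property, and it gives \eqref{Eqn=Main} with $c=b^2$ and $C=2R$.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{Cor=Examples}]
If $W$ is amenable, its irreducible components are spherical or affine, and $\cN_q(W)$ is injective by \cite[Theorem 6.2]{CKL}. So assume that $W$ is not amenable.

(i) The group $W$ is word hyperbolic. Its limit set, with the spherical metric, is quasisymmetric to $\partial W$ and Ahlfors regular \cite{Sul,Coo}. The dimension of the limit set is at most $1$ in the first case, and less than $2$ in the second case by \cite{Tuk}. So Theorem \ref{Thm=Main} applies.

(ii) If all exponents are finite, then $W$ is a cocompact hyperbolic triangle group and (i) applies. Otherwise $W$ is virtually free, a case covered by \cite{CKSVW}.

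(iii) The group $W$ is word hyperbolic by Moussong's criterion \cite[Chapter 12]{Dav}. We use the following bound from \cite[Corollary 8.1]{BK}. If all exponents $m_{s,t}$ with $s\neq t$ are at least $M\geq4$, and each generator has a finite exponent with at most $k$ other generators, where $k\geq3$, then
\[
\Conf(\partial W)\leq1+\frac{\log(k-1)}{\log(2M-5)}.
\]
For $k=2M-5$ the right hand side is less than $2$. For the last sentence of (iii), take $M=\lceil\max\{4,|S|/2+2\}\rceil$ and note that $|S|-1\leq2M-5$.
\end{proof}

\begin{example}
For the reflection group of a compact polygon in the Poincar\'e disc one can simply take $f(w)=w^{-1}\cdot0\in\mathbb{R}^2$. The differences $\Vert f(sw)-f(w)\Vert$ are bounded by a multiple of $1-\Vert f(w)\Vert$. These numbers are square summable because the critical exponent of $W$ is $1$. The derivation of $\mathbb{C}_q[W]$ is then the commutator with the two coordinate functions of the disc.
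\end{example}

The method has a natural limit. Let $W$ be the reflection group of a compact polyhedron in hyperbolic $3$-space, so that $\Conf(\partial W)=2$. This group is non-amenable and its first $\ell^2$-Betti number vanishes. Every Dirichlet function $f$ therefore differs from a constant by an $\ell^2$-function, and $\psi_f$ is bounded.

\begin{question}\label{Question}
Does $\cN_q(W)$ have the Haagerup property for every Coxeter system and every $q$? In particular, does it for the reflection groups of compact hyperbolic tetrahedra when $q$ is large?
\end{question}

\section{The von Neumann algebras of Kac--Moody groups}\label{Sect=Groups}

\subsection{Groups with a BN-pair}
Let $G$ be a locally compact group with a BN-pair of type $(W,S)$, $|S|<\infty$, such that $B$ is compact and open. We write $\dot w$ for a representative of $w\in W$. The group $G$ is generated by the compact subgroups $B\cup BsB$, so it is unimodular. Normalize the Haar measure $\mu$ by $\mu(B)=1$.

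Recall the Bruhat decomposition $G=\bigsqcup_wBwB$, the inclusion $BsB\cdot BuB\subseteq BsuB\cup BuB$, and the convolution identity
\begin{equation}\label{Eqn=Convolution}
1_{BzB}\ast1_{Bu^{-1}B}=1_{Bzu^{-1}B}\qquad\text{for every reduced pair }(z,u).
\end{equation}
For a compact open subgroup $K$ let $p_K\in\cL(G)$ be the projection given by convolution with $\mu(K)^{-1}1_K$. With $q_s=\mu(BsB)$, the map $T_w\mapsto\mu(BwB)^{-1/2}1_{BwB}$ identifies $\cN_q(W)$ with $p_B\cL(G)p_B$. To treat the other corners we need the following condition.

\begin{definition}\label{Dfn=UF}
An open normal subgroup $K$ of $B$ has the \textbf{uniform factorization property} if there is an open normal subgroup $K'$ of $B$ such that
\[
K'\subseteq(\dot z^{-1}K\dot z)(\dot u^{-1}K\dot u)\qquad\text{for every reduced pair }(z,u).
\]
\end{definition}

\begin{lemma}\label{Lem=Middle}
Let $K,K'$ be as in Definition \ref{Dfn=UF} and let $(z,u)$ be a reduced pair. Then $gK'h^{-1}\subseteq Kgh^{-1}K$ for all $g\in BzB$ and $h\in BuB$.
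\end{lemma}

\begin{proof}
By \eqref{Eqn=Convolution} we can write $y:=gh^{-1}=\beta\dot z\dot u^{-1}\gamma^{-1}$ with $\beta,\gamma\in B$. The set of all $g'\in BzB$ with $g'^{-1}y\in Bu^{-1}B$ is a union of cosets $g'B$. It has measure $1$ by \eqref{Eqn=Convolution}, so it is a single coset. It contains both $g$ and $\beta\dot z$. Hence $g=\beta\dot zb$ for some $b\in B$, and then $h=\gamma\dot ub$. As $K$ and $K'$ are normal in $B$,
\[
gK'h^{-1}=\beta\dot zK'\dot u^{-1}\gamma^{-1}\subseteq\beta K\dot z\dot u^{-1}K\gamma^{-1}=Kgh^{-1}K. \qedhere
\]
\end{proof}

\begin{theorem}\label{Thm=Corner}
Assume that $W$ has a Dirichlet function $f$ with $\psi_f\to\infty$. If $K$ has the uniform factorization property, then $p_K\cL(G)p_K$ has the Haagerup property. If such subgroups form a neighbourhood basis of the identity, then $\cL(G)$ has the Haagerup property.
\end{theorem}

\begin{proof}
Put $M=p_K\cL(G)p_K$ and let $\cA$ be the convolution algebra of compactly supported $K$-bi-invariant functions. The formula $\tau(x)=\mu(K)x(e)$ extends to a faithful normal tracial state on $M$, and $\Vert x\Vert_2^2=\mu(K)\int|x|^2d\mu$. Let $V_w\subseteq\cA$ be the finite-dimensional space of functions supported in $BwB$.

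Let $\cH\subseteq L^2(G)$ be the space of functions that are invariant under $K$ on the left and under $K'$ on the right. Left convolution is a normal unital representation of $M$ on $\cH$. The normalized indicator functions of the double cosets $KgK'$ form an orthonormal basis of $\cH$.

Let $E_w$ be the projection of $\cH$ onto the functions supported in $BwB$. The key point is that its rank is at most $D:=[B:K][B:K']$, whatever the length of $w$. Put $F_j=\sum_wf_j(w)E_w$. Then for $x\in\cA$,
\begin{equation}\label{Eqn=Blocks}
\sum_j\Vert[F_j,x]\Vert_{\HS}^2=\sum_{z,u\in W}\Vert f(z)-f(u)\Vert^2\,\Vert E_zxE_u\Vert_{\HS}^2 .
\end{equation}
We check the three conditions of Proposition \ref{Prop=Criterion}.

\ref{Ca} Suppose that $x$ is supported in the cells $BvB$ with $|v|\leq r$. Then $E_zxE_u=0$ unless $z=vu$ with $|v|\leq r$. In all cases $\Vert E_zxE_u\Vert_{\HS}^2\leq D\Vert x\Vert^2$, where $\Vert x\Vert$ is the operator norm. The triangle inequality in $\ell^2$ gives $\sum_u\Vert f(vu)-f(u)\Vert^2\leq|v|^2\cE(f)$. So \eqref{Eqn=Blocks} is finite.

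\ref{Cb} For basis vectors $\eta,\eta'$ we have $\langle x\ast\eta,\eta'\rangle=\int x\varphi\,d\mu$, where $\varphi(h)=\int\eta(h^{-1}g)\overline{\eta'(g)}\,d\mu(g)$. The function $\varphi$ is bounded and compactly supported, so this functional is $\Vert\cdot\Vert_2$-bounded.

\ref{Cc} Let $(z,u)$ be a reduced pair and put $w=zu^{-1}$. Consider the operator on $L^2(G)$ with integral kernel
\[
(g,h)\mapsto1_{BzB}(g)\,x(gh^{-1})\,1_{BuB}(h).
\]
In each variable this kernel is left $K$-invariant, since $x\in\cA$. It is also right $K'$-invariant in each variable, by Lemma \ref{Lem=Middle}. Hence the operator has range in $\cH$, vanishes on $\cH^\perp$, and agrees with $E_zxE_u$ on $\cH$. By unimodularity and \eqref{Eqn=Convolution},
\[
\Vert E_zxE_u\Vert_{\HS}^2=\int_{BzB}\int_{BuB}|x(gh^{-1})|^2\,d\mu(h)\,d\mu(g)=\int_{BwB}|x|^2\,d\mu\geq\Vert x_w\Vert_2^2 .
\]
Keeping only the reduced pairs in \eqref{Eqn=Blocks} gives \ref{Cc} with $\psi=\psi_f$.

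So $M$ has the Haagerup property. The last statement follows because $p_K$ increases to $1$ as $K$ runs through a neighbourhood basis.
\end{proof}

\subsection{Uniform factorization in Kac--Moody groups}
Fix a generalized Cartan matrix $(a_{s,t})$ with Weyl group $W$, simple roots $\alpha_s$, positive roots $\Delta^+$ and positive real roots $\Phi^+$; see \cite{Kac}. The height $\hgt$ is extended linearly, so negative roots have negative height. For a reduced pair $(z,u)$ the inversion sets of $z$ and $u$ are disjoint. In other words,
\begin{equation}\label{Eqn=Disjoint}
z\beta>0\quad\text{or}\quad u\beta>0\qquad\text{for every }\beta\in\Phi^+.
\end{equation}

\begin{lemma}\label{Lem=Height}
For every $n\geq1$ there is $n'\geq1$ with the following property. If $(z,u)$ is a reduced pair and $\alpha\in\Delta^+$ has $\hgt(\alpha)\geq n'$, then $\hgt(z\alpha)\geq n$ or $\hgt(u\alpha)\geq n$.
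\end{lemma}

\begin{proof}
Assume that $\hgt(z\alpha)<n$ and $\hgt(u\alpha)<n$. We bound $\hgt(\alpha)$ in terms of $n$.

\emph{Real roots.} For $\gamma\in\Phi^+$ let $I(\gamma)$ be the set of $\beta\in\Phi^+$ that are dominated by $\gamma$, meaning that $w\gamma<0$ implies $w\beta<0$ for all $w\in W$. Lowering the height by one simple reflection at a time, we find $w$ with $w\gamma<0$ and $|w|\leq\hgt(\gamma)$. The set $I(\gamma)$ consists of inversions of $w$, so $|I(\gamma)|\leq\hgt(\gamma)$.

If $\beta\in I(\alpha)$ and $z\beta>0$, then $z\alpha>0$ and $z\beta\in I(z\alpha)$. The same holds for $u$. So \eqref{Eqn=Disjoint} gives $|I(\alpha)|<2n$. In a Coxeter group of finite rank only finitely many positive roots dominate fewer than a given number of positive roots, by \cite{Fu}, which extends \cite{BrH}. This bounds $\hgt(\alpha)$.

\emph{Imaginary roots.} The group $W$ permutes the positive imaginary roots. For such a root $\gamma$ put
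\[
I(\gamma)=\{\beta\in\Phi^+\mid\langle\gamma,\beta^\vee\rangle>0\},\qquad h(\gamma)=\min_{w\in W}\hgt(w\gamma).
\]
If $I(\gamma)$ is not empty, it contains a simple root $\alpha_s$. In that case $I(s\gamma)=s(I(\gamma)\setminus\{\alpha_s\})$. Moreover, with $L=1+\max|a_{s,t}|$, we have $\hgt(s\gamma)+1\leq\hgt(\gamma)\leq L\hgt(s\gamma)$.

Repeating this step, we see that $I(\gamma)$ is finite, and after $|I(\gamma)|$ steps we reach a root $\gamma_0$ with $I(\gamma_0)=\emptyset$. Such a root has minimal height in its orbit \cite[Proposition 3.12]{Kac}. Hence
\[
|I(\gamma)|+h(\gamma)\leq\hgt(\gamma)\leq L^{|I(\gamma)|}h(\gamma).
\]
By \eqref{Eqn=Disjoint} we have $|I(\alpha)|\leq|I(z\alpha)|+|I(u\alpha)|<2n$. Also $h(\alpha)=h(z\alpha)<n$. So $\hgt(\alpha)<L^{2n}n$.
\end{proof}

Let $G$ be the Mathieu--Rousseau complete Kac--Moody group of this type over a finite field. Call $\Psi\subseteq\Delta^+$ \textbf{closed} if it contains every root of the form $k\alpha+l\beta$ with $\alpha,\beta\in\Psi$ and $k,l\geq1$. We use the following facts from \cite[Section 3]{Rou}; see also \cite[Section 8.5]{MarBook}.
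\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $G$ is totally disconnected and locally compact, and has a BN-pair of type $(W,S)$ with $B$ compact and open.
\item\label{K2} Each closed set $\Psi$ determines a closed subgroup $U_\Psi\subseteq B$, increasing with $\Psi$. The subgroups $U_n=U_{\{\alpha\,\mid\,\hgt(\alpha)\geq n\}}$, $n\geq1$, are open and normal in $B$, and they form a neighbourhood basis of the identity.
\item\label{K3} If $\Psi=\Psi_1\cup\Psi_2$ and all three sets are closed, then $U_\Psi=U_{\Psi_1}U_{\Psi_2}$. This follows from the expansion of the elements of $U_\Psi$ as ordered products over the root spaces, in any chosen order.
\item\label{K4} If $\Psi$ is closed and $w\Psi\subseteq\Delta^+$, then $\dot wU_\Psi\dot w^{-1}=U_{w\Psi}$.
\end{enumerate}

\begin{proposition}\label{Prop=KM}
Every $U_n$ has the uniform factorization property.
\end{proposition}

\begin{proof}
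Take $n'$ from Lemma \ref{Lem=Height} and let $(z,u)$ be a reduced pair. For $v\in\{z,u\}$ put
\[
\Psi_v=\{\alpha\in\Delta^+\mid\hgt(\alpha)\geq n'\text{ and }\hgt(v\alpha)\geq n\}.
\]
Both sets are closed, because the height is linear. By Lemma \ref{Lem=Height} their union is the set of all roots of height at least $n'$. So $U_{n'}=U_{\Psi_z}U_{\Psi_u}$ by \ref{K3}. By \ref{K4} and \ref{K2} we have $\dot vU_{\Psi_v}\dot v^{-1}\subseteq U_n$. Thus $K'=U_{n'}$ satisfies Definition \ref{Dfn=UF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=KM}]
By \ref{K1}, \ref{K2} and Propositions \ref{Prop=Dirichlet} and \ref{Prop=KM}, Theorem \ref{Thm=Corner} applies. So $\cL(G)$ has the Haagerup property.

For the second statement let $G$ be simply connected, with Cartan matrix
\[
\begin{pmatrix}2&-1&-1\\-1&2&-1\\-1&-2&2\end{pmatrix}.
\]
Its Weyl group is the hyperbolic triangle group with exponents $(3,3,4)$. The boundary of this group is a circle, of conformal dimension $1$.

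Let $Z\subseteq B$ be the compact kernel of the action of $G$ on its building. The group $G/Z$ is simple by \cite{Mar}. It has property (T) if the field is large enough, by \cite[Theorem E]{DJ}. The algebra $\cL(G/Z)$ is a direct summand of $\cL(G)$, so it has the Haagerup property. It has $\cN_q(W)$ as a corner, and this corner is not injective by \cite[Theorem 6.2]{CKL}.
\end{proof}

\begin{remark}
The first statement of Theorem \ref{Thm=KM} is not confined to rank $3$. By the bound used for Corollary \ref{Cor=Examples}(iii), it applies for instance in rank $4$ when all exponents are $4$ or $6$, and in ranks up to $8$ when all exponents are $6$. Over large fields all these groups have property (T) by \cite{DJ}.
\end{remark}

\end{document}
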